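\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\ip}[2]{\langle #1 | #2 \rangle}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\prob}{prob}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\begin{center}
{\LARGE Realism, Time Symmetry and Causality\\[0.6ex]
in Multipath Interferometers}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bl\"asi and Hardy found an interferometer in which the path inferred with
certainty from the ABL formula differs from the de Broglie--Bohm path. We
determine how large this discrepancy can be made for all trajectory models
at once, assuming only that trajectories do not depend on later choices.
In the least favourable interferometer with $n$ paths, the best such model
puts the particle on the inferred path with probability
$(e^2+o(1))(\ln n)^2/n$. If the formula is required to fix the whole
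trajectory in every run, the value is $n^{-1/2}$ up to a factor
$O(\sqrt{\ln n})$. With an influence from the future, perfect agreement is
always possible, but the trajectory may then have to carry
$n-1-\log_2 n$ bits about a choice not yet made.
\end{abstract}

\section{Introduction}

It is tempting to say that a particle was in a certain place if a search
would have been sure to find it there. For a pre- and postselected system,
such certainties are supplied by the time symmetric formula of Aharonov,
Bergmann and Lebowitz (ABL) \cite{abl,gen}, and Vaidman \cite{mreal} has
proposed to call them elements of reality.

A simple example was given by Bl\"asi and Hardy \cite{bh}. A particle
passes through two Mach--Zehnder interferometers in series and reaches a
given detector. The ABL formula then places it in one arm of the first
interferometer, while the de Broglie--Bohm model \cite{bohm} places it in
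the other, both with probability 1. Bl\"asi and Hardy did not claim a
contradiction, and they ended by asking whether the time symmetric notion
of reality might conflict with causality. Their example cannot decide this,
because the fault could lie with Bohm's particular law of motion. The same
holds for other comparisons with Bohm trajectories \cite{essw,gri,vt}.

Several results do not refer to a particular model. The ABL probabilities
cannot in general be read as a distribution of pre-existing values
\cite{ss,def}, but these arguments use probabilities strictly between 0
and 1 and leave the certainties untouched. In the $N$-box paradox
\cite{gen} there are certainties that cannot all be true of one position,
but they belong to different coarse-grained measurements. Paradoxes of
that kind exclude noncontextual models \cite{ls,pl} (see \cite{kwg,bar}
for recent discussions). Finally, retrocausality has been derived from
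assumptions that include a time symmetry of the ontology itself
\cite{price,lp}. None of these results tells us how often an arbitrary
causal model, which may be contextual and time asymmetric, can agree with
the path inferred for a complete which-path measurement.

In this paper, we shall answer that question. We first extend the double
interferometer to a chain in which every causal model almost always has the
particle in the wrong arm. We then describe a second interferometer in
which the agreement is smaller still, and construct a causal model which
shows that it is asymptotically the worst case, including the constant.
This gives our main result, equation (\ref{main}). Lastly, we shall see how
much influence from the future is needed to restore the agreement. No runs
of the experiment are discarded at any point.

\section{Description of the set-ups and of the models}\label{def}

Consider a single particle, prepared in a state $\ket\psi$, in a lossless
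interferometer with $n$ paths. We single out finitely many instants $t$,
called \emph{stages}. After the last of them, the experimenter chooses one
of finitely many \emph{settings} $s$ of the remaining optics, with given
probabilities. The particle then reaches one of $n$ detectors $g$.

We evolve all vectors back to the time of preparation. The paths $x$ at
stage $t$ are then described by an orthonormal basis $\ket{t,x}$ of
$\mathbb C^n$, and the detectors by an orthonormal basis $\ket{s,g}$. Any
such bases can be realised with beamsplitters and phase plates
\cite{reck}. We write
\[
\ket{\psi_{t,x}}=\ket{t,x}\ip{t,x}{\psi},\qquad
p_{t,x}=|\ip{t,x}{\psi}|^2,\qquad q_{s,g}=|\ip{s,g}{\psi}|^2 ,
\]
and call a path \emph{dark} if $p_{t,x}=0$.

If the path were measured at stage $t$, and at no other stage, the ABL
formula would give
\begin{equation}
\prob(x\,|\,t,s,g)=
\frac{|\ip{s,g}{\psi_{t,x}}|^2}{\sum_{x'}|\ip{s,g}{\psi_{t,x'}}|^2}\,.
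\end{equation}
There is an element of reality at $t$ when this equals 1 for some path,
which we denote by $x_t(s,g)$. Since $\sum_x\ket{\psi_{t,x}}=\ket\psi$,
this means that $q_{s,g}>0$ and
\begin{equation}
\ip{s,g}{\psi_{t,x}}=\ip{s,g}{\psi}\;\delta_{x,\,x_t(s,g)}
\qquad\mbox{for all }x. \label{eor}
\end{equation}
Let $R(s,g)$ be the set of stages at which this happens. A set-up shall be
called \emph{admissible} if $R(s,g)$ is nonempty whenever $q_{s,g}>0$, and
\emph{complete} if $R(s,g)$ contains all stages whenever $q_{s,g}>0$.

Now let no intermediate measurement be made. A \emph{trajectory model}
assigns to the particle a path $X_t$ at every stage. All we need of it is a
joint distribution $P(X,g|s)$ of the trajectory $X=(X_t)$ and the detector,
with the quantum mechanical marginals
\begin{equation}
P(X_t=x|s)=p_{t,x},\qquad P(g|s)=q_{s,g}. \label{born}
\end{equation}
The model is \emph{causal} if the trajectory is independent of the later
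choice:
\begin{equation}
P(X|s)=P(X). \label{causal}
\end{equation}
The de Broglie--Bohm model is an example. So is any hidden variable theory
in which variables independent of $s$ determine what a measurement at $t$
would have shown, if we call that result $X_t$. We do not assume locality,
noncontextuality or a Markov property, and the model may be tailored to the
set-up.

We define the \emph{agreement} of a model as the expected fraction of the
elements of reality of a run that are true of its trajectory,
\begin{equation}
A=\E\;\frac{|\{t\in R(s,g):X_t=x_t(s,g)\}|}{|R(s,g)|}\,, \label{agree}
\end{equation}
the expectation being over $s$, $X$ and $g$. The quantity we want to find
is
\begin{equation}
a_n=\inf_{\substack{\text{admissible set-ups}\\ \text{with $n$ paths}}}\;\;
\max_{\text{causal models}} A .
\end{equation}
The same expression with the infimum restricted to complete set-ups will be
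denoted by $b_n$. Neither increases with $n$, since we can always add a
dark path that bypasses the apparatus.

\section{Elements of reality in a chain of interferometers}\label{chain}

Let $n$ be a power of 2. We label the paths by the elements $\gamma$ of the
group $\Gamma=(\mathbb Z_2)^{\log_2n}$ and let the particle enter in path
0, so that $\ket\psi=\ket0$. Let $\Gamma_1,\dots,\Gamma_T$ be subgroups of
order $k\ge2$, any two of which have only 0 in common. For each $t$ in
turn, a multiport $U_t$ mixes the $k$ paths in $\Gamma_t$, and its inverse
returns the whole wave to path 0 (see Fig.~\ref{fig}). Stage $t$ lies
between the two. Its $k$ arms are labelled by the characters $x$ of
$\Gamma_t$, which take the values $\pm1$:
\begin{equation}
\ket{t,x}=\frac1{\sqrt k}\sum_{\gamma\in\Gamma_t}x(\gamma)\ket\gamma .
\end{equation}
The other $n-k$ paths are dark.

\begin{figure}[ht]
\begin{center}
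\begin{picture}(12,3)
\thinlines
\put(1,0.4){\framebox(0.9,2){$U_1$}}
\put(3.1,0.4){\framebox(0.9,2){$U_1^{-1}$}}
\put(4.6,0.4){\framebox(0.9,2){$U_2$}}
\put(6.7,0.4){\framebox(0.9,2){$U_2^{-1}$}}
\put(9.6,0.4){\framebox(0.9,2){$B$}}
\multiput(0,1.4)(0,0.7){2}{\line(1,0){1}}
\put(1.9,2.1){\line(1,0){1.2}}
\multiput(4,1.4)(0,0.7){2}{\line(1,0){0.6}}
\put(5.5,1.4){\line(1,0){1.2}}
\multiput(7.6,1.4)(0,0.7){2}{\line(1,0){0.75}}
\multiput(8.85,1.4)(0,0.7){2}{\line(1,0){0.75}}
\multiput(8.35,1.2)(0,0.7){2}{\framebox(0.5,0.4){$\pm$}}
\multiput(11.35,0.7)(0,0.7){3}{\circle{0.3}}
\put(0.4,0.4){\makebox(0,0){\small 0}}
\put(2.5,2.7){\makebox(0,0){\small stage 1}}
\put(6.1,2.7){\makebox(0,0){\small stage 2}}
\put(8.6,2.7){\makebox(0,0){\small $s$}}
\put(11.35,2.7){\makebox(0,0){\small $g$}}
\linethickness{0.6mm}
\put(0,0.7){\line(1,0){1}}
\multiput(1.9,0.7)(0,0.7){2}{\line(1,0){1.2}}
\put(4,0.7){\line(1,0){0.6}}
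\multiput(5.5,0.7)(0,1.4){2}{\line(1,0){1.2}}
\put(7.6,0.7){\line(1,0){2}}
\multiput(10.5,0.7)(0,0.7){3}{\line(1,0){0.7}}
\end{picture}
\end{center}
\caption{\footnotesize Scheme of the chain, with only three paths and two
stages shown. Thin lines are dark paths. The setting $s$ consists of phase
plates in front of the final multiport $B$.}\label{fig}
\end{figure}

A setting is a list $s=(s_1,\dots,s_T)$ of characters of
$\Gamma_1,\dots,\Gamma_T$, and all $k^T$ lists are equally likely. After
the last stage, phase plates multiply path $\gamma$ by
$\phi_s(\gamma)=s_t(\gamma)$ if $\gamma\in\Gamma_t$, and by
$\phi_s(\gamma)=1$ if $\gamma$ lies in none of the subgroups. A final
multiport leads to detectors labelled by the characters $g$ of $\Gamma$:
\begin{equation}
\ket{s,g}=\frac1{\sqrt n}\sum_{\gamma\in\Gamma}
g(\gamma)\phi_s(\gamma)\ket\gamma .
\end{equation}
We obtain
\[
\ip{s,g}{\psi_{t,x}}=\frac1{k\sqrt n}\sum_{\gamma\in\Gamma_t}
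g(\gamma)s_t(\gamma)x(\gamma).
\]
By the orthogonality of characters, this is nonzero for exactly one $x$.
The set-up is therefore complete, and
\begin{equation}
x_t(s,g)=s_t\cdot g|_{\Gamma_t}. \label{path}
\end{equation}

For $n=k=2$ and without plates, this is the experiment of ref.~\cite{bh},
up to phase conventions. The first conflict with causality in the chain
appears for $n=4$, $k=2$, $T=3$. Here each $x_t$ and $s_t$ is just a sign.
The three nonzero elements of $\Gamma$ add up to 0, so (\ref{path}) gives
$x_1x_2x_3=s_1s_2s_3$ whichever detector fires. The parity of the inferred
trajectory can thus be chosen after the particle has passed all three
stages. The vectors in this example are those of Vaidman, Aharonov and
Albert \cite{vaa}, and the general chain is modelled on solutions of their
`mean king' problem \cite{hhh,rw}. That problem was linked to the
Kochen--Specker theorem by Mermin \cite{mermin}, and measurement contexts
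have been placed in series in one interferometer in \cite{hof,hkl}. Our
concern is the size of the conflict.

To estimate it, we use an entropy argument of the kind known from random
access codes \cite{antv}. Take any trajectory model, causal or not, and put
$Y_t=x_t(s,g)$ and $A_t=\prob(X_t=Y_t)$. By (\ref{path}), $s$ is determined
by $g$ and the $Y_t$. Hence the Shannon entropies satisfy
\[
H(s|X)\le H(g)+\sum_tH(Y_t|X_t).
\]
Fano's inequality \cite{ct} for a variable with $k$ values can be written
as $H(Y_t|X_t)\le\ln k-d(A_t)$, where
\begin{equation}
d(A)=A\ln(kA)+(1-A)\ln\frac{1-A}{1-1/k}\,.
\end{equation}
The function $d$ is convex, $A$ is the mean of the $A_t$, $H(g)=\ln n$ and
$H(s)=T\ln k$. So the mutual information between trajectory and setting
obeys
\begin{equation}
I(X:s)\ge T\,d(A)-\ln n. \label{info}
\end{equation}
In a causal model the left hand side vanishes. From $u\ln(u/v)\ge u-v$ we
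get $d(A)\ge A\ln(kA/e)+1/k$. Consequently, for causal models,
\begin{equation}
A\le\frac ek\qquad\mbox{whenever}\quad T\ge k\ln n. \label{ek}
\end{equation}

It remains to find enough subgroups. For $n\ge16$, let $k$ be the largest
power of 2 with $k^2\ln n\le n$, so that $k\ge2$ and
$k>\frac12\sqrt{n/\ln n}$. Let $F$ be the field with $n/k$ elements and $C$
an additive subgroup of $F$ of order $k$. We take $\Gamma=F\times C$ and
$\Gamma_t=\{(tc,c):c\in C\}$ for $t\in F$. These subgroups meet only in 0,
and there are $T=n/k\ge k\ln n$ of them. If $n$ is not a power of 2, we use
the next lower power, which exceeds $n/2$. Since $2\sqrt2\,e<8$, we arrive
at
\begin{equation}
b_n\le8\sqrt{\frac{\ln n}{n}}\,, \label{bup}
\end{equation}
which is trivially true for $2\le n<16$ as well. \emph{In this chain the
ABL formula names a path at every stage of every run, but in any causal
model the expected fraction of stages at which the particle takes that path
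tends to zero.}

\section{An interferometer with still smaller agreement}\label{worst}

We now allow the stages that carry elements of reality to vary from run to
run. The construction is inspired by the Khot--Vishnoi game \cite{kv}, and
the use of hypercontractivity follows its analysis by Buhrman, Regev,
Scarpa and de Wolf \cite{brsw}. In that game two strings of signs differ by
random flips. Here one string will be a restriction of the other, which
produces the exact zeros required in (\ref{eor}).

Let $B$ and $K$ be Hadamard matrices (entries $\pm1$, orthogonal rows) of
orders $n$ and $k$, with $2\le k\le n$. By changing the signs of rows we
make their first columns equal to $+1$. We write $B_g$ and $K_x$ for their
rows with this first entry deleted. Strings of signs will be multiplied
entry by entry.

The paths are numbered $0,\dots,n-1$, and the layout is again that of
Fig.~\ref{fig}, with $\ket\psi=\ket0$. There is one stage $t=(J,z)$ for
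every subset $J=\{i_1<\dots<i_{k-1}\}$ of $\{1,\dots,n-1\}$ and every
$z\in\{\pm1\}^{k-1}$. Its $k$ arms are
\begin{equation}
\ket{t,x}=\frac1{\sqrt k}\Big(\ket0+\sum_{j=1}^{k-1}(zK_x)_j\ket{i_j}\Big),
\label{arms}
\end{equation}
and the remaining paths are dark. The setting is a uniformly random string
$s\in\{\pm1\}^{n-1}$ of phase plates, and
\begin{equation}
\ket{s,g}=\frac1{\sqrt n}\Big(\ket0+\sum_{i=1}^{n-1}y_i\ket i\Big),
\qquad y=sB_g .
\end{equation}
The vectors (\ref{arms}) form a basis of the span of
$\ket0,\ket{i_1},\dots,\ket{i_{k-1}}$. So $\ket{s,g}$ is orthogonal to all
of them except $\ket{t,x}$ exactly when its projection on this span is
proportional to $\ket{t,x}$. This means that $y_J=zK_x$, where $y_J$ is the
restriction of $y$ to $J$. Every run therefore has one element of reality
for each pair $(J,x)$, namely path $x$ at the stage $(J,y_JK_x)$, and no
others. In particular, the set-up is admissible.

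Let us take a causal model and fix a trajectory $X$ of nonzero probability.
The number of true elements of reality belonging to $J$ is
\[
\alpha_J(y)=\big|\{x:\ X_{(J,\,y_JK_x)}=x\}\big| .
\]
Let $\E_y$ and $\E_J$ denote uniform averages. For each $x$, the string
$y_JK_x$ is uniform if $y$ is, and at each stage the particle takes only one
path. Hence
\begin{equation}
0\le\alpha_J\le k,\qquad \E_y\,\alpha_J\le1. \label{alpha}
\end{equation}
Because of (\ref{causal}), $s$ is still uniform when $X$ is given. The
conditional probability of $y$ is thus $2^{-(n-1)}\beta(y)$, where
\begin{equation}
\beta(y)=\sum_gP(g\,|\,X,\,s=yB_g),\qquad
0\le\beta\le n,\qquad \E_y\,\beta=1. \label{beta}
\end{equation}
This is the only place where causality enters. The agreement conditional on
$X$ is $A_X=k^{-1}\,\E_J\E_y\,\alpha_J(y)\beta(y)$.

For a real function $f$ of $y$ and $S\subseteq\{1,\dots,n-1\}$, put
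$\hat f(S)=\E_y\,f(y)\prod_{i\in S}y_i$. Let us recall Bonami's
hypercontractive inequality \cite{bon}: for $0\le\rho\le1$,
\begin{equation}
\sum_S\rho^{|S|}\hat f(S)^2\le
\big(\E_y|f|^{1+\rho}\big)^{2/(1+\rho)}. \label{bonami}
\end{equation}
If $0\le f\le m$ and $\E_yf\le1$, the right hand side is at most
$m^{2\rho/(1+\rho)}$. We choose
\[
\rho=\sqrt{\frac{k-1}{n-1}}\,.
\]
A given set $S$ with $|S|\le k-1$ lies in a random $J$ with probability
$\prod_{i=0}^{|S|-1}\frac{k-1-i}{n-1-i}\le\rho^{2|S|}$, and larger sets
never do. Since $\alpha_J$ depends only on $y_J$, Parseval's identity and
the Cauchy--Schwarz inequality yield
\begin{align*}
kA_X&=\E_J\sum_{S\subseteq J}\hat\alpha_J(S)\hat\beta(S)\\
&\le\Big(\E_J\sum_S\rho^{|S|}\hat\alpha_J(S)^2\Big)^{1/2}
\Big(\E_J\sum_{S\subseteq J}\rho^{-|S|}\hat\beta(S)^2\Big)^{1/2}\\
&\le\Big(\E_J\sum_S\rho^{|S|}\hat\alpha_J(S)^2\Big)^{1/2}
\Big(\sum_S\rho^{|S|}\hat\beta(S)^2\Big)^{1/2}.
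\end{align*}
We apply (\ref{bonami}) to both factors, using (\ref{alpha}) and
(\ref{beta}), and average over $X$. For every causal model this gives
\begin{equation}
A\le\frac1k\,(kn)^{\rho/(1+\rho)}\le\frac{n^{2\rho}}k\,. \label{finite}
\end{equation}

Hadamard matrices of orders 2 and 12 exist, and their tensor products give
all orders $2^i12^j$. As $\log_212$ is irrational, its multiples are dense
modulo 1, so the ratio of consecutive numbers of this form tends to 1. For
arbitrary large $n$ we can therefore use $(1-o(1))n$ of the paths and take
$k=(1+o(1))\,n/(\ln n)^2$. Then $\rho=(1+o(1))/\ln n$ and
$n^{2\rho}\to e^2$, and so
\begin{equation}
a_n\le(e^2+o(1))\,\frac{(\ln n)^2}{n}\,. \label{aup}
\end{equation}

\section{Arbitrary interferometers, described in causal models}\label{models}

Let us first look at the de Broglie--Bohm model. In both of our set-ups the
phase plates stand where the wave function vanishes, so the pair $(X,g)$ is
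independent of $s$. Given $X$, each $Y_t$ in section \ref{chain} and the
string $y$ in section \ref{worst} are then uniform, and we find $A=1/k$.
This falls short of (\ref{aup}) by a factor $e^2$. We shall now construct a
causal model that attains (\ref{aup}) in \emph{every} admissible set-up.
Its hidden variable is a Gaussian vector, as in the theory of Wiener and
Siegel \cite{ws}. The use of thresholds is adapted from rounding methods
for unique games \cite{cmm}.

Let $n$ be large and put
\[
\ell=\ln n,\qquad L=\ell^4,\qquad \epsilon=1/\ell,\qquad
\kappa=e^2\ell^2 .
\]
All error terms below depend on $n$ only, not on the set-up. Let
$\ket\xi\in\mathbb C^n$ be a vector whose $2n$ real coordinates are
independent standard normal variables. For unit vectors $u,v$, the
variables $G_u=\mathrm{Re}\ip u\xi$ and $G_v=\mathrm{Re}\ip v\xi$ are
jointly normal, with variance 1 and correlation $\mathrm{Re}\ip uv$.

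Consider one of the bases, belonging either to a stage or to a setting. We
omit its vectors orthogonal to $\ket\psi$ and choose the phases of the
others so that $\ip v\psi=\sqrt{p_v}>0$. Put $r_v=\min(1,Lp_v)$ and define
$\theta_v\ge-\infty$ by $\prob(G_v>\theta_v)=r_v$. We give $v$ the weight
\[
w_v=\begin{cases}p_v/r_v&\mbox{if }G_v>\theta_v,\\
0&\mbox{otherwise},\end{cases}
\]
so that $0\le w_v\le1$ and $\E\,w_v=p_v$. Within one basis the weights are
independent, and their sum $W$ has mean 1. If $r_v=1$, then $w_v$ is
constant. Otherwise $Lw_v$ takes the values 0 and 1. In both cases, for
$0\le\lambda\le1$,
\[
\E\,e^{\lambda L(w_v-p_v)}\le e^{Lp_v(e^\lambda-1-\lambda)}
\le e^{Lp_v\lambda^2}.
\]
With $\lambda=\epsilon/2$, Markov's inequality gives
\begin{equation}
\prob(W>1+\epsilon)\le e^{-\epsilon^2L/4}=e^{-\ell^2/4}. \label{tail}
\end{equation}

Put $c_v=w_v/(1+\epsilon)$ if $W\le1+\epsilon$, and $c_v=0$ otherwise.
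Given $\ket\xi$, the particle takes the path (or detector) $v$ with
probability $c_v$. With the remaining probability $1-\sum_vc_v$, it draws
$v$ from the fixed distribution proportional to the positive numbers
$p_v-\E\,c_v$. Altogether, $v$ then has probability exactly $p_v$, as
(\ref{born}) demands. The same $\ket\xi$ is used for all bases, and given
$\ket\xi$ the choices are independent. The choice at a stage makes no
reference to anything later, so the model is causal.

Now take an element of reality. We write $u$ for $\ket{t,x_t(s,g)}$ and $v$
for $\ket{s,g}$, and $p$ and $q$ for their probabilities. By (\ref{eor}),
the correlation of $G_u$ and $G_v$ is
\begin{equation}
\tau=\ip vu=\sqrt{q/p}\,, \label{tau}
\end{equation}
and in particular $q\le p$. From (\ref{tail}) we get
\begin{equation}
P(X_t=x_t(s,g),\,g\,|\,s)\ge\E\,c_uc_v
\ge\frac{pqD-2e^{-\ell^2/4}}{(1+\epsilon)^2}\,, \label{joint}
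\end{equation}
where
\[
D=\frac{\prob(G_u>\theta_u,\ G_v>\theta_v)}{r_ur_v}\,.
\]
For fixed thresholds, the probability in the numerator is a nondecreasing
function of the correlation (Slepian's inequality \cite{slep}). Hence
$D\ge1$. We shall show that, with some $\delta\to0$,
\begin{equation}
pqD\ge(1-\delta)^2\kappa\Big(\frac{2q}n-\frac1{n^2}\Big). \label{claim}
\end{equation}

If $q\le1/(2n)$, the right hand side is not positive. If $p\ge2\kappa/n$,
then (\ref{claim}) follows from $D\ge1$. So we may assume
\[
\frac1{2n}<q\le p<\frac{2\kappa}n\,.
\]
Then $r_u$ and $r_v$ are $n^{-1+o(1)}$, and both thresholds are
$(1+o(1))\sqrt{2\ell}$. Let $Z_u$ and $Z_v$ be independent standard normal
variables conditioned to exceed $\theta_u$ and $\theta_v$. For a threshold
$\theta>0$ one has $\theta\le\E Z\le\theta+1/\theta$ and
$\E Z^2=1+\theta\,\E Z$. Thus, with some $\eta\to0$ and for large $n$,
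\[
\E\,Z_uZ_v\ge2\ell(1-\eta),\qquad \E\,(Z_u^2+Z_v^2)\le6\ell .
\]
Dividing the bivariate normal density by the product of its marginals, we
find for $\tau<1$
\[
D=\frac1{\sqrt{1-\tau^2}}\;\E\exp
\frac{2\tau Z_uZ_v-\tau^2(Z_u^2+Z_v^2)}{2(1-\tau^2)}\,.
\]
Put $\delta=\eta+\frac32\ell^{-1/2}$. For any correlation
$0\le\tau\le\ell^{-1/2}$, Jensen's inequality and $e^a\ge ea$ give
\[
D\ge e^{2(1-\delta)\tau\ell}\ge(1-\delta)^2\kappa\tau^2 .
\]
For $\ell^{-1/2}<\tau\le1$, monotonicity gives
$D\ge e^{2(1-\delta)\sqrt\ell}$, which exceeds $\kappa$ for large $n$. So
$D\ge(1-\delta)^2\kappa\tau^2$ in both cases. By (\ref{tau}) this means
$pqD\ge(1-\delta)^2\kappa q^2$, and (\ref{claim}) follows because
$q^2\ge2q/n-1/n^2$.

We insert (\ref{claim}) into (\ref{joint}), average over $t\in R(s,g)$ and
sum over the at most $n$ detectors with $q_{s,g}>0$. For every setting, and
hence on average, we obtain
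\[
A\ge\frac{(1-\delta)^2\kappa/n-2ne^{-\ell^2/4}}{(1+\epsilon)^2}
=(1-o(1))\,\frac\kappa n\,.
\]
Together with (\ref{aup}), this proves our main result. \emph{The largest
agreement with the ABL elements of reality that causal models can guarantee
in admissible set-ups with $n$ paths is}
\begin{equation}
a_n=(e^2+o(1))\,\frac{(\ln n)^2}{n}\qquad(n\to\infty). \label{main}
\end{equation}

For complete set-ups a causal model can do better, by following the
elements of reality of a fictitious detection. Let there be $T$ stages. For
each $s$ and $t$ we have $\sum_{x,g}|\ip{s,g}{\psi_{t,x}}|^2=1$, and by
(\ref{eor}) the detectors with $q_{s,g}>0$ already exhaust this sum. The
other detector states are therefore orthogonal to all $\ket{\psi_{t,x}}$.
Summing over $g$ alone, we see that $x_t(s,g)$ has the distribution
$p_{t,x}$ when $g$ has the distribution $q_{s,g}$ (cf.\ \cite{rw}).

We fix a reference setting $s_0$, draw $h$ with probability $q_{s_0,h}$ and
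put $X_t=x_t(s_0,h)$. For the actual setting $s$, any joint distribution of
$h$ and $g$ with marginals $q_{s_0,h}$ and $q_{s,g}$ completes this to a
causal model. Its agreement is the mean of $M(h,g)$, the fraction of stages
with $x_t(s_0,h)=x_t(s,g)$. Taking $h$ and $g$ independent gives
\[
A=\mu\equiv\frac1T\sum_{t,x}p_{t,x}^2 .
\]

A second choice is better when $\mu$ is small. The operator
$\sigma=T^{-1}\sum_{t,x}\ket{\psi_{t,x}}\bra{\psi_{t,x}}$ is positive and
has trace 1. By (\ref{eor}), it satisfies
\begin{equation}
\bra{s,g}\sigma\ket{s,g}=q_{s,g},\qquad
|\bra{s_0,h}\sigma\ket{s,g}|^2=q_{s_0,h}\,q_{s,g}\,M(h,g)^2 . \label{sigma}
\end{equation}
Among the detectors of nonzero probability, call $h$ good if
$\sum_gq_{s,g}M(h,g)\le9\mu$, and call $g$ good if
$\sum_hq_{s_0,h}M(h,g)\le9\mu$. Let $\Pi$ and $\Pi'$ project on the spans of
the good $\ket{s_0,h}$ and the good $\ket{s,g}$. By Markov's inequality and
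(\ref{sigma}), both $\tr[(1-\Pi)\sigma]$ and $\tr[\sigma(1-\Pi')]$ are at
most $1/9$. By the Cauchy--Schwarz inequality, so is
$|\tr[(1-\Pi)\sigma(1-\Pi')]|$. Hence $|\tr(\Pi\sigma\Pi')|\ge2/3$. Since
$|\tr N|^2\le n\tr N^\dagger N$ for any $n\times n$ matrix $N$, it follows
that
\[
\sum_{h,g\ \mathrm{good}}q_{s_0,h}\,q_{s,g}\,M(h,g)^2\ge\frac4{9n}\,.
\]
We now give each good pair the weight $q_{s_0,h}\,q_{s,g}M(h,g)/(9\mu)$.
The marginals of these weights do not exceed $q_{s_0,h}$ and $q_{s,g}$.
Adding a suitable multiple of the product of the two deficits, we get a
joint distribution with the correct marginals and with
$A\ge4/(81\mu n)$.

The better of the two models reaches at least the geometric mean of $\mu$
and $4/(81\mu n)$. With (\ref{bup}), we conclude that \emph{for complete
set-ups and all $n\ge2$,}
\begin{equation}
\frac2{9\sqrt n}\le b_n\le8\sqrt{\frac{\ln n}n}\,. \label{bmain}
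\end{equation}

It is worth noting that dark paths are essential for such small values. If
no stage has a dark path, (\ref{eor}) says that $\ket{s,g}$ and
$\ket{t,x_t(s,g)}$ span the same ray, and we can use the standard method of
correlated sampling \cite{kt}. We give each ray $v$ of the set-up an
independent exponential waiting time with rate $p_v$, and select the
earliest ray of each basis. This is a causal model. A ray of probability
$q$ common to two bases is the earliest in their union with probability at
least $q/(2-q)$, so $A\ge1/2$ for any $n$.

\section{Models that depend on the future setting}\label{retro}

One might suspect that the elements of reality are simply incompatible with
the probabilities (\ref{born}), so that causality is not to blame. To see
that this is not so, take any admissible set-up and fix $s$ and $t$. Let
$Q_x$ be the total probability of those detectors $g$ for which
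$t\in R(s,g)$ and $x_t(s,g)=x$. By (\ref{eor}),
\[
Q_x\le\sum_g|\ip{s,g}{\psi_{t,x}}|^2=p_{t,x}.
\]
We first draw $g$ with probability $q_{s,g}$. If $t\in R(s,g)$, we put
$X_t=x_t(s,g)$. Otherwise we draw $X_t$ from the distribution proportional
to $p_{t,x}-Q_x$. Doing this for every $t$, we satisfy (\ref{born}). So
\emph{if condition (\ref{causal}) is dropped, every admissible set-up has a
model with $A=1$.}

When there is only one setting, this model is causal. In particular, the
discrepancy of ref.~\cite{bh} can be removed by changing the law of motion,
whereas those of sections \ref{chain} and \ref{worst} cannot.

How strongly must the trajectory depend on the future? As is done for Bell
experiments \cite{hb}, we measure this by the mutual information. Take the
chain of section \ref{chain} with all $T=n-1$ subgroups of order $k=2$,
that is, $n-1$ ordinary Mach--Zehnder interferometers in series. In bits,
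(\ref{info}) reads
\begin{equation}
I(X:s)\ge(n-1)\big(1-h_2(A)\big)-\log_2n, \label{bits}
\end{equation}
where $h_2$ is the binary entropy. For $A=1$ this is an equality: by
(\ref{path}), $X$ is then uniform on $2^{n-1}$ trajectories, and for given
$s$ it is uniform on $n$ of them. \emph{In this chain, perfect agreement
costs exactly $n-1-\log_2n$ bits, and any fixed advantage over the chance
value $A=1/2$ costs a number of bits proportional to $n$.} By comparison,
the final detection yields only $\log_2n$ bits.

\section{Conclusions}

We have compared the paths inferred with certainty from the ABL formula
with the trajectories of all causal models. For the guaranteed agreement we
found the asymptotically exact value (\ref{main}). If an element of reality
is taken to say where the unobserved particle was, the question of Bl\"asi
and Hardy therefore has a definite answer. This notion of reality is
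compatible with the quantum probabilities at every stage, but it
contradicts causality, and in suitable interferometers a causal model must
reject almost all of its assertions. By (\ref{bits}), a weak dependence on
the future does not help either.

Some care is needed in interpreting this. The agreement $A$ is not
observable, so we have no experimental argument against causal models, and
no signal can be sent into the past. If the path is actually measured at
one stage, the ABL formula gives the correct result, also in the de
Broglie--Bohm model. Someone who regards elements of reality only as
statements about such measurements, as Vaidman does \cite{def}, is not
affected by our results. Moreover, the models of section \ref{models} only
assign paths at the stages. They show that the bounds cannot be improved
under (\ref{born}) and (\ref{causal}), and are not proposed as laws of
continuous motion.

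Two questions remain open. The set-up of section \ref{worst} needs a very
large number of stages, of which only a small fraction carry an element of
reality in any one run, and we do not know whether polynomially many stages
suffice for (\ref{main}). The chain of section \ref{chain} has fewer than
$n$ stages and is complete, but we have not been able to decide whether the
factor $\sqrt{\ln n}$ in (\ref{bmain}) is necessary.

\begin{thebibliography}{99}
\bibitem{abl}Y. Aharonov, P. G. Bergmann, and J. L. Lebowitz, Phys. Rev.
{\bf 134}, B1410 (1964).
\bibitem{gen}Y. Aharonov and L. Vaidman, J. Phys. A {\bf 24}, 2315 (1991).
\bibitem{mreal}L. Vaidman, Phys. Rev. Lett. {\bf 70}, 3369 (1993).
\bibitem{bh}B. Bl\"asi and L. Hardy, {\it Realism and Time Symmetry in
Quantum Mechanics}, quant-ph/9505017 (1995).
\bibitem{bohm}D. Bohm, Phys. Rev. {\bf 85}, 166, 180 (1952).
\bibitem{essw}B.-G. Englert, M. O. Scully, G. S\"ussmann, and H. Walther,
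Z. Naturforsch. {\bf 47a}, 1175 (1992).
\bibitem{gri}R. B. Griffiths, {\it Bohmian mechanics and consistent
histories}, quant-ph/9902059 (1999).
\bibitem{vt}L. Vaidman and I. Tsutsui, {\it When photons are lying about
where they have been}, arXiv:1806.00695 (2018).
\bibitem{ss}W. D. Sharp and N. Shanks, Phil. Sci. {\bf 60}, 488 (1993).
\bibitem{def}L. Vaidman, {\it Defending Time-Symmetrized Quantum Theory},
quant-ph/9609007 (1996).
\bibitem{ls}M. S. Leifer and R. W. Spekkens, Phys. Rev. Lett. {\bf 95},
200405 (2005).
\bibitem{pl}M. F. Pusey and M. S. Leifer, EPTCS {\bf 195}, 295 (2015).
\bibitem{kwg}S. Kanjilal, R. Wagner, and E. F. Galv\~ao, {\it Coherence as
a resource for $N$-box and quantum pigeonhole paradoxes}, arXiv:2607.24282
(2026).
\bibitem{bar}J. A. Barandes, {\it The ABL Rule and the Perils of
Post-Selection}, arXiv:2602.07402 (2026).
\bibitem{price}H. Price, Stud. Hist. Phil. Mod. Phys. {\bf 43}, 75 (2012).
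\bibitem{lp}M. S. Leifer and M. F. Pusey, Proc. R. Soc. A {\bf 473},
20160607 (2017).
\bibitem{reck}M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys.
Rev. Lett. {\bf 73}, 58 (1994).
\bibitem{vaa}L. Vaidman, Y. Aharonov, and D. Z. Albert, Phys. Rev. Lett.
{\bf 58}, 1385 (1987).
\bibitem{hhh}A. Hayashi, M. Horibe, and T. Hashimoto, Phys. Rev. A
{\bf 71}, 052331 (2005).
\bibitem{rw}M. Reimpell and R. F. Werner, {\it A Meaner King uses Biased
Bases}, quant-ph/0612035 (2006).
\bibitem{mermin}N. D. Mermin, Phys. Rev. Lett. {\bf 74}, 831 (1995).
\bibitem{hof}H. F. Hofmann, Optica Quantum {\bf 1}, 63 (2023).
\bibitem{hkl}J. R. Hance, J. Krnic, and J.-\AA. Larsson, {\it Noncontextual
versus contextual interferometry}, arXiv:2601.13109 (2026).
\bibitem{antv}A. Ambainis, A. Nayak, A. Ta-Shma, and U. Vazirani, J. ACM
{\bf 49}, 496 (2002).
\bibitem{ct}T. M. Cover and J. A. Thomas, {\it Elements of Information
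Theory}, 2nd ed. (Wiley, Hoboken, 2006), ch. 2.
\bibitem{kv}S. Khot and N. K. Vishnoi, in {\it Proc. 46th IEEE FOCS}
(2005), p. 53.
\bibitem{brsw}H. Buhrman, O. Regev, G. Scarpa, and R. de Wolf,
{\it Near-Optimal and Explicit Bell Inequality Violations},
arXiv:1012.5043 (2010).
\bibitem{bon}A. Bonami, Ann. Inst. Fourier {\bf 20}, 335 (1970); see also
R. O'Donnell, {\it Analysis of Boolean Functions} (CUP, Cambridge, 2014),
ch. 9.
\bibitem{ws}N. Wiener and A. Siegel, Phys. Rev. {\bf 91}, 1551 (1953).
\bibitem{cmm}M. Charikar, K. Makarychev, and Y. Makarychev, in {\it Proc.
38th ACM STOC} (2006), p. 205.
\bibitem{slep}D. Slepian, Bell Syst. Tech. J. {\bf 41}, 463 (1962).
\bibitem{kt}J. Kleinberg and \'E. Tardos, J. ACM {\bf 49}, 616 (2002).
\bibitem{hb}M. J. W. Hall and C. Branciard, {\it Measurement-dependence
cost for Bell nonlocality: causal vs retrocausal models}, arXiv:2007.11903
(2020).
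\end{thebibliography}
\end{document}
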